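\documentclass[leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\ot}{\otimes}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\|#1\|}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\mass}{mass}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
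\title{\bfseries Dilations of Markov semigroups on noncommutative $\LL^p$-spaces without factorizability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $1<p<\infty$. We show that the semigroup induced on $\LL^p(M)$ by an arbitrary weak* continuous semigroup of Markov maps on a von Neumann algebra $M$ dilates to a strongly continuous group of isometries of a UMD Banach space, whose UMD constant is bounded in terms of $p$ only. The same holds for a single Markov map. Neither factorizability nor symmetry is assumed, so the result covers the semigroups of Haagerup and Musat, which have no dilation by automorphisms. It follows that the Marcinkiewicz multiplier theorem transfers to every Markov semigroup, and that the generator has a completely bounded $\HH^\infty$ functional calculus.
\end{abstract}

{\renewcommand{\thefootnote}{}\footnotetext{2020 \emph{Mathematics subject classification:} Primary 47A20, 46L51, 47D07; Secondary 46B09, 47A60.\\ \emph{Key words and phrases:} Markov semigroups, dilations, noncommutative $\LL^p$-spaces, UMD spaces, functional calculus.}}

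\section{Introduction}

Fix $1<p<\infty$. By the theorems of Akcoglu \cite{AkS} and Fendler \cite{Fen}, a positive contraction of a classical $\LL^p$-space, or a strongly continuous semigroup of such contractions, can be written as
\begin{equation}\label{dilation}
T_t=PU_tJ,\qquad t\geq 0,
\end{equation}
where $J$ and $P$ are contractions and $(U_t)$ is a group of isometries of another $\LL^p$-space. In many applications, the only property of the larger space that matters is that it is UMD. This property allows one to transfer the theory of Fourier multipliers to the group $(U_t)$, and then to $(T_t)$.

Junge and Le Merdy \cite{JLM} showed that for $p\neq2$ a completely positive contraction of a noncommutative $\LL^p$-space need not have an isometric dilation on a noncommutative $\LL^p$-space. The positive results mostly concern the following class of maps, and come from dilations of the von Neumann algebra itself in the sense of K\"ummerer \cite{Kum}.

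\begin{defi}
Let $\phi$ be a normal faithful state on a von Neumann algebra $M$. A map $T\colon M\to M$ is $\phi$-Markov if it is unital and completely positive, preserves $\phi$, and commutes with the modular group of $\phi$.
\end{defi}

Haagerup and Musat \cite{HaM} proved that a $\phi$-Markov map dilates to a state preserving automorphism exactly when it is factorizable in the sense of Anantharaman-Delaroche \cite{AnD}. Arhancet \cite{Arh} proved that a weak* continuous semigroup of factorizable maps dilates to a group of automorphisms. He deduced \eqref{dilation} on $\LL^p(M)$, and from it a bounded $\HH^\infty$ functional calculus, extending results of Junge, Le Merdy and Xu \cite{JMX}. For selfadjoint semigroups, see also Dabrowski \cite{Dab} and the announced work of Junge, Ricard and Shlyakhtenko \cite{JRS}. However, there are semigroups of Markov maps on matrix algebras which are not factorizable \cite[Theorem 3.4]{HaM}. None of these results applies to them.

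We prove that the obstruction disappears if the larger space is only required to be UMD. In the statement, $\mathbb{G}$ is $\Z$ or $\R$, and $T^*$ denotes the adjoint Markov map of $T$. The case $\mathbb{G}=\Z$ is that of the powers of one map.

\begin{thm}\label{main}
Let $M$ be a von Neumann algebra with a normal faithful state $\phi$, and let $(T_t)_{t\in \mathbb{G},\,t\geq0}$ be a weak* continuous semigroup of $\phi$-Markov maps. Let $1<p<\infty$. There exist a UMD Banach space $X$, a strongly continuous group $(U_t)_{t\in\mathbb{G}}$ of isometries of $X$ and contractions $J\colon \LL^p(M)\to X$ and $P\colon X\to\LL^p(M)$ such that, on $\LL^p(M)$,
\[
T_t=PU_tJ\quad\text{and}\quad T_t^*=PU_{-t}J,\qquad t\geq0.
\]
The UMD constant of $X$ is bounded by a number depending only on $p$.
\end{thm}

Two other sources of dilations on UMD spaces are known. Fr\"ohlich and Weis \cite{FrW} obtain one for a bounded analytic semigroup which is already known to have a bounded $\HH^\infty$ calculus; see also \cite{AFM}. Fackler and Gl\"uck \cite{FaG} obtain one for convex combinations of simultaneously dilatable operators, a method used on noncommutative $\LL^p$-spaces in \cite{HRW}. Theorem \ref{main} has no hypothesis of either kind. Akcoglu's maximal ergodic theorem was recently extended to noncommutative $\LL^p$-spaces by an argument which avoids dilations \cite{AMT}; we do not use it.

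Let us describe the proof for $p>2$. If there were a Markov process behind the semigroup, one would take for $X$ the closure in $\LL^p$ of its additive functionals. In general there is no such process, but the martingale differences of an additive functional still make sense, as vectors in Hilbert bimodules. We measure them by row and column norms, in the spirit of the noncommutative Burkholder inequalities \cite{PiX,JuX}. These norms are defined by real interpolation between $\LL^2$ and a Carleson condition. The UMD property is then obtained from Cotlar's identity \cite{Cot}, by doubling the exponent repeatedly. Each doubling needs estimates for products, which would normally come from H\"older's inequality in the algebra of the process. Their replacement is Proposition \ref{key}, the main step of the paper. It combines the concavity of the Schur complement \cite{AnT,LiR} with an extrapolation in a resolvent parameter.

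Section \ref{sec:prelim} collects background. Section \ref{sec:pot} proves the estimate just mentioned. In Section \ref{sec:col} we construct the UMD spaces, and in Section \ref{sec:dil} we prove Theorem \ref{main}. Section \ref{sec:appl} contains the applications to functional calculus.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Markov maps on $\LL^p$-spaces}
We use Haagerup's spaces $\LL^p(M)$, and identify them with the usual ones when $M$ has a trace; see \cite{PiX2}. A $\phi$-Markov map $T$ induces a positive contraction on each $\LL^p(M)$ \cite[Section 5]{HJX}, also denoted by $T$. The map $T^*$ defined by $\phi(T^*(y)x)=\phi(yT(x))$ is $\phi$-Markov. Its action on $\LL^p(M)$ is adjoint to the action of $T$ on $\LL^{p'}(M)$, where $\frac1p+\frac1{p'}=1$. For $1<p<\infty$, a weak* continuous semigroup of $\phi$-Markov maps induces a strongly continuous semigroup on $\LL^p(M)$, and so does the adjoint semigroup.

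\paragraph{Reduction to finite von Neumann algebras}
We need the following form of Haagerup's reduction theorem \cite[Sections 2--5]{HJX}. There are a von Neumann algebra $\widehat M\supset M$, a normal faithful state $\widehat\phi$ extending $\phi$, and an increasing sequence of subalgebras $M_l\subset\widehat M$ with normal faithful finite traces $\tau_l$, with these properties.
\begin{itemize}
\item There are $\widehat\phi$-preserving conditional expectations $\mathbb{E}$ onto $M$ and $\mathbb{E}_l$ onto $M_l$, and $\mathbb{E}_l\to\Id$ strongly on $\LL^p(\widehat M)$ for $p<\infty$.
\item Every $\phi$-Markov map $T$ extends to a $\widehat\phi$-Markov map $\widehat T$ which commutes with $\mathbb{E}$ and with all $\mathbb{E}_l$, and whose restriction to $M_l$ preserves $\tau_l$.
\item The map $\widehat T$ is bimodular over the density of $\widehat\phi|_{M_l}$ with respect to $\tau_l$. Hence its action on $\LL^p(M_l)\subset \LL^p(\widehat M)$ is identified with its usual action on $\LL^p(M_l,\tau_l)$, compatibly with duality.
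\end{itemize}

\paragraph{UMD spaces}
Let $H$ be the Hilbert transform on the circle $\T$. A Banach space $X$ is UMD if and only if $H$ is bounded on $\LL^p(\T;X)$, and the UMD constant is controlled by $p$ and the norm of $H$ \cite{Bou1,HNVW}. Such spaces are reflexive, and the property passes to quotients and duals. If $B$ is a real bilinear map and $f,g$ are trigonometric polynomials with mean zero, Cotlar's identity reads
\begin{equation}\label{cotlar}
B(Hf,Hg)=B(f,g)+H\big(B(f,Hg)+B(Hf,g)\big).
\end{equation}

\paragraph{Real interpolation}
Let $(A_0,A_1)$ be a couple of Banach spaces with $A_1\subset A_0$, and let $K(t,a)$ be its $K$-functional. We use the reiteration theorem and the following two facts \cite[Sections 3.5 and 7.1]{BeL}.
\begin{itemize}
\item[(I1)] An estimate $\norm{Sa}\leq \norm{a}_{A_0}^{1-\theta}\norm{a}_{A_1}^\theta$ on $A_1$ extends to a bound for $S$ on $(A_0,A_1)_{\theta,1}$.
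\item[(I2)] Let $E(\lambda,a)$ be the distance in $A_0$ from $a$ to the ball of radius $\lambda$ of $A_1$. For $2<p<\infty$ and $\theta=1-\frac2p$, the quantity $\norm{a}_{\theta,p}^p$ is equivalent to $\int_0^\infty E(\lambda,a)^2\lambda^{p-3}\dd\lambda$.
\end{itemize}
If $\tau$ is a finite trace on $M$, then $\LL^p(M)=(\LL^1(M),M)_{1-1/p,p}$ with constants depending only on $p$. For this couple,
\begin{equation}\label{Kformula}
K(\mu,u)=\sup\big\{|\tau(yu)| : \norm{y}_\infty\leq1,\ \norm{y}_1\leq\mu\big\}.
\end{equation}

\paragraph{Chains}
A \emph{chain} is a finite sequence $T_1,\dots,T_n$ of Markov maps on $M$. We put $T_0=T_{n+1}=0$, $\Theta_{jj}=\Id$ and
\[
\Theta_{jk}=T_{j+1}\cdots T_k\quad(j<k),\qquad \Theta_{jk}=T_j^*\cdots T_{k+1}^*\quad(j>k).
\]
For a sequence $x=(x_0,\dots,x_n)$ in $\LL^p(M)$, define
\[
(Rx)_j=\sum_{k\geq j}\Theta_{jk}x_k,\qquad (R^*x)_j=\sum_{k\leq j}\Theta_{jk}x_k,\qquad \Theta x=Rx+R^*x-x.
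\]
Thus $Y=Rx$ is the solution of $x_k=Y_k-T_{k+1}Y_{k+1}$. Reversing time, that is, passing to the chain $T_n^*,\dots,T_1^*$, exchanges $R$ and $R^*$. We write $\delta_ky$ for the sequence with entry $y$ at $k$ and $0$ elsewhere. Products and inequalities of sequences are understood entrywise.

\section{Potentials}\label{sec:pot}

In Sections \ref{sec:pot} and \ref{sec:col}, $\tau$ is a normal faithful finite trace on $M$, not necessarily normalized, and the $T_k$ are unital, completely positive and preserve $\tau$. For a sequence $x$ we write $\tau(x)=\sum_k\tau(x_k)$ and $\norm{x}_\infty=\max_k\norm{x_k}_\infty$. The constants implied by $\lesssim$ depend only on the exponents $p,q,r,\eta$ involved, and never on $M$, $\tau$, $n$ or the chain.

\paragraph{Martingale differences}
For $k\geq1$, let $\cH_k$ be the Hilbert $M$-bimodule obtained from $M\ot M$ and the form
\[
\langle a\ot b,a'\ot b'\rangle=\tau\big(b^*T_k(a^*a')b'\big),
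\]
which is positive because $T_k$ is completely positive \cite{Pas}. The maps $y\mapsto y\ot1$ and $y\mapsto1\ot y$ extend to isometries from $\LL^2(M)$ to $\cH_k$. Put
\[
\partial_ky=y\ot1-1\ot T_ky.
\]
This is the projection of $y\ot 1$ onto the right submodule $\cH_k^\circ=(1\ot\LL^2(M))^\perp$. We also put $\cH_0=\cH_0^\circ=\LL^2(M)$ and $\partial_0y=y$. In all cases $\norm{\partial_ky}^2=\norm{y}_2^2-\norm{T_ky}_2^2$, so $\norm{\partial_ky^*}=\norm{\partial_ky}$.

For a sequence $Y$ let $\partial Y=(\partial_kY_k)_k$, an element of the Hilbert space $\bigoplus_k\cH_k^\circ$. If $Y=Rx$, then $\norm{\partial Y}^2=\sum_k(\norm{Y_k}_2^2-\norm{Y_k-x_k}_2^2)$. By polarization,
\begin{equation}\label{nagy}
\langle\partial Rx,\partial Rx'\rangle=\tau(x^*\,\Theta x'),\qquad x,x'\in\LL^2(M)^{n+1}.
\end{equation}
This is the scalar product of Sz.-Nagy's dilation. Since the $\Theta_{jk}$ are positive,
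\begin{equation}\label{positive}
0\leq\tau(g\,Rd)\leq\langle\partial Rg,\partial Rd\rangle\qquad\text{for } g,d\geq0.
\end{equation}
Applying this to $g-h$ and $g+h$ gives
\begin{equation}\label{monotone}
\norm{\partial Rh}\leq\norm{\partial Rg}\qquad\text{whenever } -g\leq h\leq g.
\end{equation}

\begin{lemma}\label{leibniz}
Fix $k$ and write $\partial=\partial_k$, $T=T_k$. For $A,B\in M$, the vector $\partial(AB)$ is the projection of $A\,\partial B+\partial A\cdot TB$ onto $\cH_k^\circ$. Moreover
\begin{align}
\norm{\partial(AB)}&\leq\norm{A}_\infty\norm{\partial B}+\norm{B}_\infty\norm{\partial A},\label{L1}\\
\norm{\partial A\cdot TB}&\leq\norm{\partial(AB)}+\norm{A}_\infty\norm{\partial B},\label{L2}\\
\norm{A\,\partial B}&\leq\norm{\partial B^*\cdot TA^*}+2\norm{B}_\infty\norm{\partial A}.\label{L3}
\end{align}
\end{lemma}

\begin{proof}
The case $k=0$ is trivial. For $k\geq1$ we have
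\[
A\,\partial B+\partial A\cdot TB=AB\ot1-1\ot (TA)(TB).
\]
This gives the first assertion and \eqref{L1}. It also gives \eqref{L2}, since $\partial A\cdot TB\in\cH_k^\circ$. The norm of $u\ot1-1\ot v$ does not change when $(u,v)$ is replaced by $(u^*,v^*)$. Hence $A\,\partial B+\partial A\cdot TB$ and $B^*\partial A^*+\partial B^*\cdot TA^*$ have the same norm, and \eqref{L3} follows.
\end{proof}

\begin{defi}
A potential is a sequence $V=Rd$ with $d\in M_+^{n+1}$. Equivalently, $V_k\in M$ and $V_k\geq T_{k+1}V_{k+1}$ for all $k$. We call $d$ the charge of $V$, and we put $\mass(V)=\tau(d)=\tau(V_0)$.
\end{defi}

By \eqref{nagy}, a potential satisfies
\begin{equation}\label{energy}
\norm{\partial V}^2\leq2\tau(dV)\leq2\norm{V}_\infty\mass(V).
\end{equation}
For $\lambda>0$, put $V^\lambda=V(V+\lambda)^{-1}$. The function $t\mapsto t/(t+\lambda)$ is operator monotone and operator concave, so $V^\lambda$ is a potential by Jensen's inequality. We have $V^\lambda\leq1$, $\lambda V^\lambda\leq V$ and
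\begin{equation}\label{layers}
V=\int_0^\infty (V^\lambda)^2\dd\lambda .
\end{equation}

\paragraph{The main estimate}
We start with an elementary fact of two-constants type.

\begin{lemma}\label{extrapolation}
Let $0<\mu\leq m$ and let $\Phi$ be a Banach space valued function, analytic near the disc $|s|\leq\frac12$. Suppose that $\norm{\Phi(s)}\leq m^{1/2}$ on this disc and that $\norm{\Phi(s)}\leq\mu^{1/2}/s$ for $0<s\leq\frac12$. Then for every $\eta>0$,
\[
\norm{\Phi(0)}+\norm{\Phi'(0)}\lesssim\mu^{\frac12-\eta}m^\eta.
\]
\end{lemma}

\begin{proof}
Choose an integer $N\geq2$ with $\frac1{N+1}\leq\eta$, and let $\sigma=\frac1{4N}(\mu/m)^{1/(2N+2)}$. Let $Q$ be the Taylor polynomial of $\Phi$ of degree $N-1$. By Cauchy's estimates, $\norm{\Phi(s)-Q(s)}\leq2(2|s|)^Nm^{1/2}$ for $|s|\leq\frac14$. Hence for $j=1,\dots,N$,
\[
\norm{Q(j\sigma)}\lesssim\mu^{1/2}/\sigma+\sigma^Nm^{1/2}\lesssim\mu^{1/2}/\sigma .
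\]
Lagrange interpolation at these $N$ points gives $\norm{Q(0)}+\sigma\norm{Q'(0)}\lesssim\mu^{1/2}/\sigma$. Finally, $\sigma^{-2}\lesssim(m/\mu)^\eta$.
\end{proof}

\begin{prop}\label{key}
Let $\bG=\begin{pmatrix}G&Y\\Y^*&V\end{pmatrix}$ be a potential for the chain $(\Id_{\mathrm{M}_2}\ot T_k)$, and let $g$ be the charge of $G$. Suppose that $G\leq1$, $V\leq1$, $\mass(G)\leq m$ and $\mass(V)\leq\mu\leq m$. Then for every $\eta>0$,
\[
\tau(Y^*gY)^{\frac12}+\norm{\partial Y}+\norm{\partial(GY)}\lesssim\mu^{\frac12-\eta}m^\eta .
\]
\end{prop}

\begin{proof}
Let $\bg$ be the charge of $\bG$, and fix $\lambda\geq1$. Put
\[
Z=(G+\lambda)^{-1}Y,\qquad S=V-Y^*(G+\lambda)^{-1}Y,\qquad e=\begin{pmatrix}-Z\\1\end{pmatrix}.
\]
The Schur complement $S$ satisfies $0\leq S\leq V$. Writing $e_{11},e_{22}$ for the diagonal matrix units, we have
\[
S=e^*(\bG+\lambda e_{11})e,\qquad \bG+\lambda e_{11}=\begin{pmatrix}1\\Z^*\end{pmatrix}(G+\lambda)\begin{pmatrix}1&Z\end{pmatrix}+Se_{22}.
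\]
For $k<n$ we have $\bG_k+\lambda e_{11}=\bg_k+(\Id\ot T_{k+1})(\bG_{k+1}+\lambda e_{11})$. Using the first identity at time $k$ and the second at time $k+1$, we obtain
\[
\tau(S_k)=\tau(e_k^*\bg_ke_k)+\big\|(G_{k+1}+\lambda)^{\frac12}(Z_{k+1}\ot1-1\ot Z_k)\big\|_{\cH_{k+1}}^2+\tau(S_{k+1}).
\]
The middle term is at least $\lambda\norm{\partial_{k+1}Z_{k+1}}^2$, because $\partial_{k+1}Z_{k+1}$ is the projection of $Z_{k+1}\ot1-1\ot Z_k$ onto $\cH_{k+1}^\circ$. We also have $\tau(S_n)\geq\tau(e_n^*\bg_ne_n)$ and $\lambda\norm{Z_0}_2^2\leq\tau(V_0-S_0)$. Summing these relations gives
\[
\tau(e^*\bg e)+\lambda\norm{\partial Z}^2\leq\tau(V_0)\leq\mu .
\]
The lower right entry of $\bg$ is the charge of $V$. So the triangle inequality gives
\begin{equation}\label{realaxis}
\tau(Z^*gZ)^{\frac12}\leq\tau(e^*\bg e)^{\frac12}+\mass(V)^{\frac12}\leq2\mu^{\frac12},\qquad \norm{\partial Z}\leq\mu^{\frac12}.
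\end{equation}

Now consider, for $|s|<1$, the analytic function with values in a Hilbert space
\[
\Phi(s)=\Big(g^{\frac12}(1+sG)^{-1}Y,\ \partial\big((1+sG)^{-1}Y\big)\Big).
\]
For $s=1/\lambda$ we have $(1+sG)^{-1}Y=\lambda Z$. Thus \eqref{realaxis} shows that $\norm{\Phi(s)}\lesssim\mu^{1/2}/s$ for $0<s<1$.

On the other hand, $\norm{Y}_\infty\leq1$ and $\bG\leq2$. Applying \eqref{energy} to $\bG$ gives $\norm{\partial G}^2+\norm{\partial Y}^2\leq8m$. By \eqref{L1}, $\norm{\partial(G^jY)}\lesssim(j+1)m^{1/2}$ for all $j\geq 0$, and clearly $\norm{g^{1/2}G^jY}_2\leq m^{1/2}$. Summing the power series, we get $\norm{\Phi(s)}\lesssim m^{1/2}$ for $|s|\leq\frac12$. Since $\Phi(0)=(g^{1/2}Y,\partial Y)$ and $\Phi'(0)=-(g^{1/2}GY,\partial(GY))$, Lemma \ref{extrapolation} completes the proof.
\end{proof}

\begin{cor}\label{twopot}
Let $G,V\leq1$ be potentials with $\mass(G)\leq m$ and $\mass(V)\leq\mu$, where $m,\mu>0$. Let $g$ be the charge of $G$. Then for $0<\eta\leq\frac12$,
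\[
\tau(gV^2)+\sum_{k=0}^n\norm{V_k\,\partial_kG_k}^2+\sum_{k=1}^n\norm{\partial_kG_k\cdot V_{k-1}}^2\lesssim\mu^{1-2\eta}m^{2\eta}.
\]
\end{cor}

\begin{proof}
The left-hand side is $\lesssim m$ by \eqref{energy}, so we may assume that $\mu\leq m$. Apply Proposition \ref{key} to the potential $\frac12\begin{pmatrix}G+V&V\\V&V\end{pmatrix}$. This bounds $\tau(gV^2)$ and $\norm{\partial((G+V)V)}^2$ as required.

Since $\norm{\partial V}^2\leq2\mu$, the same bound follows successively
\begin{itemize}
\item for $\norm{\partial(GV)}^2$, by \eqref{L1};
\item for $\sum_k\norm{\partial_kG_k\cdot T_kV_k}^2$, by \eqref{L2};
\item for $\sum_k\norm{V_k\,\partial_kG_k}^2$, by \eqref{L3}.
\end{itemize}
Finally, $V_{k-1}=T_kV_k+d_{k-1}$, where $d\leq 1$ is the charge of $V$, and
\[
\norm{\partial_kG_k\cdot d_{k-1}}^2=\tau\Big(\big(T_k(G_k^2)-(T_kG_k)^2\big)d_{k-1}^2\Big)\leq\tau(d_{k-1}).
\]
The sum of these terms is at most $\mu$.
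\end{proof}

\section{Spaces of columns}\label{sec:col}

Let $\cE_0,\dots,\cE_n$ be Hilbert spaces with normal right actions of $M$. A \emph{column} is an element $a=(a_k)$ of the Hilbert space $\cC_2=\bigoplus_k\cE_k$. For two columns, the sequence $a^*b$ in $\LL^1(M)$ is defined by $\tau((a^*b)_kv)=\langle a_k,b_kv\rangle$ for $v\in M$. Put
\[
\norm{a}_{+}=\norm{R(a^*a)}_\infty^{\frac12},\qquad\norm{a}_{-}=\norm{R^*(a^*a)}_\infty^{\frac12},
\]
and let $\cC_\pm$ be the space of columns for which $\norm{a}_\pm<\infty$. We have
\begin{equation}\label{dualnorm}
\norm{a}_-^2=\sup\big\{\tau(a^*a\,V): V \text{ a potential},\ \mass(V)\leq1\big\},
\end{equation}
and similarly for $\norm{a}_+$ after reversing time. So $\cC_\pm$ are Banach spaces, continuously included in $\cC_2$, whose unit balls are closed in $\cC_2$.

For $\mu>0$, $2<q<\infty$ and $2\leq r\leq\infty$, define
\begin{align*}
\kappa(a,\mu)&=\sup\big\{\norm{aV}_2 : V\text{ a potential},\ V\leq1,\ \mass(V)\leq\mu\big\},\\
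\norm{a}_{q,r}&=\big\|\mu^{\frac1q-\frac12}\kappa(a,\mu)\big\|_{\LL^r(\R_+,\,\mathrm{d}\mu/\mu)} .
\end{align*}
The function $\kappa(a,\mu)$ is nondecreasing in $\mu$, and it is a seminorm in $a$, bounded by $\norm{a}_2$. Let $\cC_{q,r}$ be the space of columns with $\norm{a}_{q,r}<\infty$.

\begin{prop}\label{scale}
Let $2<q<\infty$, $2\leq r\leq\infty$ and $\theta=1-\frac2q$. Then
\[
\cC_{q,r}=(\cC_2,\cC_+)_{\theta,r}=(\cC_2,\cC_-)_{\theta,r},
\]
with constants depending only on $q$ and $r$.
\end{prop}

\begin{proof}
Let $\theta<\theta_1<1$ and let $a\in\cC_+$ be nonzero. We apply Corollary \ref{twopot} to $G=R(a^*a)/\norm{a}_+^2$, with $2\eta=1-\theta_1$. This gives
\[
\kappa(a,\mu)\lesssim\mu^{\theta_1/2}\norm{a}_2^{1-\theta_1}\norm{a}_+^{\theta_1}.
\]
By (I1) and the bound $\kappa(a,\mu)\leq\norm{a}_2$, every column satisfies
\[
\kappa(a,\mu)\lesssim K\big(\mu^{\theta_1/2},a;\cC_2,(\cC_2,\cC_+)_{\theta_1,1}\big).
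\]
By reiteration, $(\cC_2,\cC_+)_{\theta,r}\subset\cC_{q,r}$.

Next, consider $F(b,V)=\norm{a-b}_2^2+\tau(b^*b\,V)$. Here $b$ ranges over the weakly compact ball $\norm{b}_2\leq\norm{a}_2$, and $V$ over the potentials of mass at most $\mu$. The function $F$ is convex and weakly lower semicontinuous in $b$, and affine in $V$. For fixed $V$, its minimum is attained at $b=a(1+V)^{-1}$. By \eqref{dualnorm} and the minimax theorem \cite{Fan},
\[
\inf_b\big(\norm{a-b}_2^2+\mu\norm{b}_-^2\big)=\sup_V\tau\big(a^*a\,V(1+V)^{-1}\big).
\]
Now $W=V(1+V)^{-1}$ is a potential with $W\leq1$ and $\mass(W)\leq\mu$. For $\lambda\leq1$, the potential $W^\lambda$ is bounded by $1$ and has mass at most $\mu/\lambda$. For $\lambda\geq1$, the potential $\lambda W^\lambda$ is bounded by $1$ and has mass at most $\mu$. So \eqref{layers} yields
\[
K(\mu^{\frac12},a;\cC_2,\cC_-)^2\lesssim\int_0^1\kappa(a,\mu/\lambda)^2\dd\lambda+\kappa(a,\mu)^2\int_1^\infty\frac{\mathrm{d}\lambda}{\lambda^2}\leq2\int_0^1\kappa(a,\mu/\lambda)^2\dd\lambda .
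\]
Multiply by $\mu^{-\theta}$ and use Minkowski's inequality in $\LL^{r/2}(\mathrm{d}\mu/\mu)$. Since $\int_0^1\lambda^{-\theta}\dd\lambda<\infty$, we obtain $\cC_{q,r}\subset(\cC_2,\cC_-)_{\theta,r}$.

We have shown that $(\cC_2,\cC_+)_{\theta,r}\subset\cC_{q,r}\subset(\cC_2,\cC_-)_{\theta,r}$. The same result for the reversed chain gives $(\cC_2,\cC_-)_{\theta,r}\subset(\cC_2,\cC_+)_{\theta,r}$.
\end{proof}

\paragraph{Row and column norms of martingale differences}
An element $\xi$ of $\bigoplus_k\cH_k$ defines two columns. The first is $\xi^{\mathrm c}=(\xi_1,\dots,\xi_n,0)$, with the right actions of $M$. The second is $\xi^{\mathrm r}=(\overline{\xi_0},\dots,\overline{\xi_n})$, in the conjugate Hilbert spaces, on which the left actions become right actions. For a potential $V$,
\[
\norm{\xi^{\mathrm c}V}_2^2=\sum_{k\geq1}\norm{\xi_kV_{k-1}}^2,\qquad\norm{\xi^{\mathrm r}V}_2^2=\sum_{k\geq0}\norm{V_k\xi_k}^2 .
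\]
We put $\kappa(\xi,\mu)=\kappa(\xi^{\mathrm c},\mu)+\kappa(\xi^{\mathrm r},\mu)$ and $\norm{\xi}_{q,r}=\norm{\xi^{\mathrm c}}_{q,r}+\norm{\xi^{\mathrm r}}_{q,r}$. The next two lemmas play the role of the upper and lower Burkholder inequalities.

\begin{lemma}\label{upper}
Let $2<q<\infty$.
\begin{enumerate}
\item If $G\leq1$ is a potential, then $\norm{\partial G}_{q,\infty}\lesssim\mass(G)^{1/q}$.
\item Let $a,b$ be columns with $\norm{a}_+,\norm{b}_+,\norm{a}_2\leq1$ and $\norm{b}_2^2\leq\beta\leq1$. Then for $0<\eta<\frac1q$,
\[
\norm{\partial R(a^*b+b^*a)}_{q,\infty}\lesssim\beta^{\frac1q-\eta}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion is Corollary \ref{twopot} with $\eta=\frac1q$.

For the second, let $Y=R(a^*b)$ and $\xi=\partial(Y+Y^*)$. Proposition \ref{key}, applied to the potential with charge $\begin{pmatrix}a^*a&a^*b\\b^*a&b^*b\end{pmatrix}$, gives
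\[
\kappa(\xi,\mu)\leq4\norm{\partial Y}\lesssim\beta^{\frac12-\eta}.
\]
Moreover, $2(Y+Y^*)$ is the difference of the potentials $R((a\pm b)^*(a\pm b))$, whose norms and masses are at most $4$. So Corollary \ref{twopot} gives $\kappa(\xi,\mu)\lesssim\mu^{1/2-\eta}$. It remains to note that $\mu^{\frac1q-\frac12}\min(\mu,\beta)^{\frac12-\eta}\leq\beta^{\frac1q-\eta}$ for all $\mu>0$.
\end{proof}

\begin{lemma}\label{lower}
Let $\xi\in\bigoplus_k\cH_k^\circ$, and let $V\leq1$ be a potential with $\mass(V)\leq\mu$. Then
\[
|\langle\xi,\partial V\rangle|\lesssim\int_0^1(\mu/\lambda)^{\frac12}\kappa(\xi,\mu/\lambda)\dd\lambda .
\]
In particular, $|\langle\xi,\partial V\rangle|\lesssim\mu^{1-\frac1q}\norm{\xi}_{q,\infty}$ for $2<q<\infty$.
\end{lemma}

\begin{proof}
Let $W\leq1$ be a potential of mass at most $\nu$. By Lemma \ref{leibniz},
\[
\langle\xi,\partial(W^2)\rangle=\sum_k\langle W_k\xi_k+\xi_k\cdot T_kW_k,\ \partial_kW_k\rangle .
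\]
The sequence $(T_{k+1}W_{k+1})_k$ is also a potential, bounded by $1$, of mass at most $\nu$. Using \eqref{energy}, we get
\[
|\langle\xi,\partial(W^2)\rangle|\leq(2\nu)^{\frac12}\kappa(\xi,\nu).
\]
Apply this to $W=V^\lambda$ and $\nu=\mu/\lambda$ when $\lambda\leq1$, and to $W=\lambda V^\lambda$ and $\nu=\mu$ when $\lambda\geq1$. Then integrate, using \eqref{layers}. The range $\lambda\geq1$ contributes at most $(2\mu)^{1/2}\kappa(\xi,\mu)$, which is dominated by the stated integral. The last assertion holds because $\int_0^1\lambda^{\frac1q-1}\dd\lambda<\infty$.
\end{proof}

\paragraph{The UMD property}

\begin{thm}\label{umd}
For $2<p<\infty$, the Hilbert transform is bounded on $\LL^p(\T;\cC_{p,p})$, with a bound depending only on $p$.
\end{thm}

\begin{proof}
We apply the preceding results to the algebra $\LL^\infty(\T)\mathbin{\overline\ot}M$, the chain $(\Id\ot T_k)$ and the modules $\LL^2(\T;\cE_k)$. Columns are now functions on $\T$, and $\norm{a}_+$ is the essential supremum of $\norm{a(t)}_+$. The bimodules are $\LL^2(\T;\cH_k)$, and $H$ commutes with $R$ and $\partial$.

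The nearest point map onto a closed convex subset of a Hilbert space is continuous. Hence the functional of (I2) for the couple $(\cC_2,\cC_+)$ satisfies $E(\lambda,a)^2=\int_\T E(\lambda,a(t))^2\dd t$. By (I2) and Proposition \ref{scale}, the norm $\norm{a}_{p,p}$ over the large algebra is equivalent to the norm of $a$ in $\LL^p(\T;\cC_{p,p})$. It therefore suffices to bound $H$ on the spaces $\cC_{q,r}$ of the large algebra. All notation below refers to that algebra.

Let $\mathsf{A}(p)$ be the assertion that, for all algebras, chains and modules,
\[
\norm{Ha}_{p,\infty}\lesssim\norm{a}_2^{\frac2p}\norm{a}_+^{1-\frac2p},\qquad a\in\cC_+ .
\]
Since $H$ is a contraction of $\cC_2$, (I1), Proposition \ref{scale} and reiteration show that
\begin{equation}\label{strong}
\mathsf{A}(p)\text{ implies that $H$ is bounded on $\cC_{q,r}$ for $2<q<p$ and $2\leq r\leq\infty$.}
\end{equation}
We prove $\mathsf{A}(4)$, and then that $\mathsf{A}(p)$ implies $\mathsf{A}(2q)$ for $2<q<p$. This gives $\mathsf{A}(p)$ for arbitrarily large $p$, and the theorem follows from \eqref{strong}.

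The inequality $\mathsf{A}(p)$ is invariant under multiplying $a$ by a constant. It is also invariant under multiplying the trace and the scalar products by a common constant. So in both steps we may assume that $\norm{a}_2\leq1$ and $\norm{a}_+\leq1$, and prove that $\norm{Ha}_{p,\infty}\lesssim1$. Fej\'er means do not increase these two norms, they converge in $\cC_2$, and $\kappa(\cdot,\mu)$ is continuous on $\cC_2$. Subtracting the mean at most doubles the norms. Hence we may also assume that $a$ is a trigonometric polynomial with mean zero and coefficients in $\cC_+$. Put $b=Ha$ and $h=a^*b+b^*a$. By \eqref{cotlar},
\begin{equation}\label{square}
b^*b=a^*a+Hh,
\end{equation}
and all three terms are sequences of bounded operators. If $V\leq1$ is a potential with mass at most $\mu$, then \eqref{positive} gives
\begin{equation}\label{test}
\norm{bV}_2^2\leq\tau(b^*b\,V)\leq\langle\partial R(b^*b),\partial V\rangle .
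\end{equation}

\emph{Step 1: proof of $\mathsf{A}(4)$.} Let $\alpha=\norm{\partial R(a^*a)}$ and $\gamma=\norm{\partial R(b^*b)}$. Both are finite, and $\alpha\leq\sqrt2$ by \eqref{energy}. For every $\lambda>0$ we have $\pm h\leq\lambda a^*a+\lambda^{-1}b^*b$. So $\norm{\partial Rh}\leq2\sqrt{\alpha\gamma}$ by \eqref{monotone}. Since $H$ is a contraction on Hilbert space valued $\LL^2$, \eqref{square} gives $\gamma\leq\alpha+2\sqrt{\alpha\gamma}$. Thus $\gamma\leq6\alpha$. By \eqref{test} and \eqref{energy}, $\kappa(b,\mu)^2\lesssim\mu^{1/2}$, that is, $\norm{b}_{4,\infty}\lesssim1$.

\emph{Step 2: $\mathsf{A}(p)$ implies $\mathsf{A}(2q)$ for $2<q<p$.} By $\mathsf{A}(p)$ and Proposition \ref{scale}, $K(t,b;\cC_2,\cC_+)\lesssim t^{1-2/p}$. Taking $t=2^{-jp/2}$, we find columns $v_j$, $j\geq0$, with
\[
\norm{v_j}_+\lesssim2^j,\qquad\norm{b-v_j}_2\lesssim2^j2^{-jp/2}.
\]
Let $b_0=v_0$ and $b_j=v_j-v_{j-1}$ for $j\geq1$. As $\norm{b}_2\leq1$, we get
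\[
b=\sum_{j\geq0}b_j\ \text{ in }\cC_2,\qquad\norm{2^{-j}b_j}_+\lesssim1,\qquad\norm{2^{-j}b_j}_2^2\lesssim2^{-jp}.
\]
Since $a^*a\leq1$, the series $h=\sum_j(a^*b_j+b_j^*a)$ converges in $\LL^2$. Choose $\eta>0$ with $p(\frac1q-\eta)>1$. By Lemma \ref{upper}(2),
\[
\norm{\partial Rh}_{q,\infty}\lesssim\sum_{j\geq0}2^j\,2^{-jp(\frac1q-\eta)}\lesssim1 .
\]
Now apply \eqref{strong} to the two columns $(\partial Rh)^{\mathrm c}$ and $(\partial Rh)^{\mathrm r}$. This gives $\norm{\partial R(Hh)}_{q,\infty}\lesssim1$. Lemma \ref{upper}(1) gives $\norm{\partial R(a^*a)}_{q,\infty}\lesssim1$. By \eqref{square}, it follows that $\norm{\partial R(b^*b)}_{q,\infty}\lesssim1$. Finally, \eqref{test} and Lemma \ref{lower} yield $\kappa(b,\mu)^2\lesssim\mu^{1-1/q}$, that is, $\norm{b}_{2q,\infty}\lesssim1$.
\end{proof}

\section{Dilations of semigroups on noncommutative $\LL^p$-spaces}\label{sec:dil}

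We return to a von Neumann algebra $M$ with a normal faithful state $\phi$. The next proposition is the dilation theorem for finitely many times.

\begin{prop}\label{finite}
Let $2<p<\infty$. There is a constant $C$, depending only on $p$, with the following property. For every chain $T_1,\dots,T_n$ of $\phi$-Markov maps there is a seminorm $N$ on $\LL^p(M)^{n+1}$ such that
\begin{enumerate}
\item[(a)] $N(\delta_ky)\leq C\norm{y}_p$ for all $k$ and all $y\in\LL^p(M)$;
\item[(b)] $\norm{(\Theta x)_k}_p\leq CN(x)$ for all $k$ and all $x\in\LL^p(M)^{n+1}$;
\item[(c)] $\int_\T N(Hf)^p\leq C^p\int_\T N(f)^p$ for all trigonometric polynomials $f$ with values in $\LL^p(M)^{n+1}$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose first that $\phi$ is a trace $\tau$, and put $N(x)=\norm{\partial Rx}_{p,p}$. We use twice the following observations. If $0\leq y\leq1$, then $R(\delta_ky)$ is a potential, bounded by $1$, of mass $\tau(y)$. Moreover, any $y\in M$ can be written as $y_1-y_2+\mathrm{i}y_3-\mathrm{i}y_4$, where the $y_j$ are positive and their norms in $M$ and in $\LL^1(M)$ do not exceed those of $y$.

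By Lemma \ref{upper}(1), for every $2<q<\infty$ and $y\in M$,
\[
\norm{\partial R(\delta_ky)}_{q,\infty}\lesssim\norm{y}_1^{\frac1q}\norm{y}_\infty^{1-\frac1q}.
\]
Use this for one $q<p$ and one $q>p$. Then (I1), Proposition \ref{scale} and reiteration, applied to each of the two columns, give (a). In particular $N$ is finite.

For (b), let $u=(\Theta x)_k$ and $\xi=\partial Rx$. If $y\geq 0$, then $\tau(yu)=\langle\partial R(\delta_ky),\xi\rangle$ by \eqref{nagy}. So \eqref{Kformula} and Lemma \ref{lower} give
\[
K\big(\mu,u;\LL^1(M),M\big)\lesssim\int_0^1(\mu/\lambda)^{\frac12}\kappa(\xi,\mu/\lambda)\dd\lambda .
\]
Multiply by $\mu^{\frac1p-1}$ and take the norm in $\LL^p(\mathrm{d}\mu/\mu)$. We obtain
\[
\norm{u}_p\lesssim\norm{\xi}_{p,p}\int_0^1\lambda^{\frac1p-1}\dd\lambda=pN(x).
\]
Property (c) is Theorem \ref{umd}, applied to the two columns.

In the general case, we use the reduction of Section \ref{sec:prelim}. Let $N_l$ be the seminorm just constructed for the restriction of the chain $(\widehat T_k)$ to $(M_l,\tau_l)$. Put $N(x)=\lim_lN_l(\mathbb{E}_lx)$, the limit being taken along a free ultrafilter. Then (a) is clear. Property (b) follows because $\mathbb{E}_l$ commutes with the maps $\widehat T_k$ and with their adjoints, and tends strongly to the identity. For (c), note that by (a) the functions $N_l(\mathbb{E}_lf)$ and $N_l(\mathbb{E}_lHf)$ are bounded and Lipschitz on $\T$, uniformly in $l$. So the limit commutes with the integrals.
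\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The case $p=2$ is Sz.-Nagy's theorem. The case $p<2$ follows by taking adjoints in a dilation of $(T_t^*)$ on $\LL^{p'}(M)$. So let $p>2$.

Put $T_{(t)}=T_t$ for $t\geq0$ and $T_{(t)}=T_{-t}^*$ for $t<0$. Let $X_{00}$ be the space of finitely supported functions $x\colon\mathbb{G}\to\LL^p(M)$. For $x\in X_{00}$, define
\[
(Sx)(s)=\sum_tT_{(s+t)}x(t),\qquad s\in\mathbb{G}.
\]
Then $Sx$ belongs to the space $\mathrm{C}_b$ of bounded continuous functions from $\mathbb{G}$ to $\LL^p(M)$. If $x_h=x(\cdot-h)$, then $Sx_h=(Sx)(\cdot+h)$.

A finite set $F=\{t_0<\dots<t_n\}\subset\mathbb{G}$ defines the chain $(T_{t_k-t_{k-1}})_k$, for which $\Theta_{jk}=T_{(t_k-t_j)}$. Proposition \ref{finite} provides a seminorm $N_F$ on the functions supported in $F$. Take an ultrafilter on the finite subsets of $\mathbb{G}$ which refines the order filter for inclusion, and an invariant mean $\mathfrak m$ on the discrete abelian group $\mathbb{G}$. Put
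\[
N(x)^p=\mathfrak m\big(h\mapsto\lim_FN_F(x_h)^p\big),\qquad x\in X_{00}.
\]
This is a translation invariant seminorm. By (a) and (b),
\begin{equation}\label{bounds}
N(\delta_0y)\leq C\norm{y}_p,\qquad\sup_s\norm{(Sx)(s)}_p\leq CN(x).
\end{equation}
Property (c) passes to $N$, by the same equicontinuity argument as above. So the Hausdorff completion $X_0$ of $(X_{00},N)$ is a UMD space, with a constant depending only on $p$.

By \eqref{bounds}, $S$ extends to a bounded map from $X_0$ to $\mathrm{C}_b$. Let $X$ be its range, and let $\norm{\cdot}'$ be the quotient norm on $X$. We equip $X$ with the norm
\[
\norm{f}_X=\max\Big(C^{-1}\norm{f}',\ \sup_s\norm{f(s)}_p\Big).
\]
It lies between $C^{-1}\norm{f}'$ and $C\norm{f}'$ (we may assume $C\geq1$). Thus $X$ is UMD, with a constant depending only on $p$. Define
\[
(U_tf)(s)=f(s+t),\qquad Jy=S(\delta_0y)=\big(s\mapsto T_{(s)}y\big),\qquad Pf=f(0).
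\]
The maps $U_t$ form a group of isometries of $X$, and $P$ is a contraction. The map $J$ is a contraction by \eqref{bounds}. Clearly $PU_tJ=T_{(t)}$ for all $t\in\mathbb{G}$.

It remains to check continuity when $\mathbb{G}=\R$. The functionals $f\mapsto\langle f(s),y'\rangle$, with $s\in\R$ and $y'\in\LL^{p'}(M)$, separate the points of the reflexive space $X$. So they span a dense subspace of $X^*$. Since the elements of $X$ are continuous functions, the bounded group $(U_t)$ is weakly continuous. It is therefore strongly continuous \cite[Theorem I.5.8]{EnN}.
\end{proof}

\begin{rk}
The space $X$ is not claimed to be a noncommutative $\LL^p$-space, and no algebra or order structure is attached to it. This is why Theorem \ref{main} is compatible with the counterexamples of \cite{HaM,JLM}. The proof interpolates between $\LL^1(M)$ and $M$. It does not decide whether a completely positive contraction given on a single space $\LL^p(M)$ has a dilation on a UMD space.
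\end{rk}

\section{Applications to $\HH^\infty$ functional calculus}\label{sec:appl}

For a function $m$ on $\R$, put $\norm{m}_{\mathrm{Mar}}=\norm{m}_\infty+\sup_I\operatorname{Var}_I(m)$, where $I$ runs over the dyadic intervals $\pm[2^j,2^{j+1}]$, $j\in\Z$. We keep the notation $T_{(t)}$ of the previous proof.

\begin{cor}\label{transference}
Let $(T_t)_{t\geq0}$ be a weak* continuous semigroup of $\phi$-Markov maps on $M$, and let $1<p<\infty$. There is a constant $C_p$, depending only on $p$, such that for all $b\in\LL^1(\R)$,
\[
\Big\|\int_\R b(t)\,T_{(t)}\dd t\colon\LL^p(M)\to\LL^p(M)\Big\|_{\mathrm{cb}}\leq C_p\norm{\widehat b}_{\mathrm{Mar}}.
\]
\end{cor}

\begin{proof}
By Theorem \ref{main}, the norm of this operator is at most that of $\int b(t)U_t\dd t$ on $X$. By the transference principle of Coifman and Weiss \cite{CoW}, the latter is at most the norm of convolution by $b$ on $\LL^p(\R;X)$. Bourgain's Marcinkiewicz multiplier theorem for UMD spaces \cite{Bou2} bounds this norm by $C_p\norm{\widehat b}_{\mathrm{Mar}}$. The constant does not depend on the semigroup. So we may apply the estimate to the Markov semigroups $(\Id\ot T_t)$ on $\mathrm{M}_d\ot M$ for every $d$, which gives the completely bounded norm.
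\end{proof}

Let $\Sigma_\theta=\{z\neq0:|\arg z|<\theta\}$. Let $\HH_0^\infty(\Sigma_\theta)$ be the algebra of bounded analytic functions on $\Sigma_\theta$ which decay like a power at $0$ and at $\infty$. We refer to \cite{JMX} for the associated functional calculus.

\begin{cor}
Under the assumptions of Corollary \ref{transference}, let $-A_p$ be the generator of the semigroup on $\LL^p(M)$. For every $\frac\pi2<\theta<\pi$, the operator $A_p$ has a completely bounded $\HH^\infty(\Sigma_\theta)$ functional calculus, with a constant depending only on $p$ and $\theta$.
\end{cor}

\begin{proof}
As $\theta>\frac\pi2$, a function $f\in\HH_0^\infty(\Sigma_\theta)$ is the Laplace transform of some $b\in\LL^1(\R_+)$, and $f(A_p)=\int_0^\infty b(t)T_t\dd t$. We have $\widehat b(\xi)=f(\mathrm{i}\xi)$. Cauchy's estimates give $|\xi f'(\mathrm{i}\xi)|\leq C_\theta\sup_{\Sigma_\theta}|f|$. Hence $\norm{\widehat b}_{\mathrm{Mar}}\leq(1+C_\theta)\sup_{\Sigma_\theta}|f|$, and Corollary \ref{transference} applies.
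\end{proof}

When the maps $T_t$ are selfadjoint, the angle can then be reduced to any $\theta>\pi|\frac1p-\frac12|$ by \cite[Proposition 5.8]{JMX}, as in \cite[Section 7]{Arh}. Thus the factorizability assumption can be dropped from \cite[Theorem 7.1]{Arh}.

\end{document}
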